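# The rank 5/2 Virasoro block: Painlevé I and the refined holomorphic anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two conjectures of Poghosyan–Poghossian and Iorgov–Iwaki–Lisovyy–Zhuravlov on the irregular Virasoro conformal block of rank 5/2. At central charge 1, its Fourier transform is the formal Painlevé I tau function. At every central charge, its free energy is quasimodular and is the solution of the refined holomorphic anomaly equation with the conifold gap. Both results follow from blowup equations with explicit coefficients. We obtain these from Nagoya's decomposition of irregular Neveu–Schwarz modules.

## 1. Introduction

### 1.1 The block

Fix $\hbar\ne0$ and $\epsilon,a\in\mathbb C$. Take the Virasoro algebra with $c=1-6\epsilon^2/\hbar$, and put
$$\mathcal L_n=\hbar L_n,\qquad \Lambda_n(g)=\tfrac14\delta_{n,4}+g\,\delta_{n,5}\quad(n\ge3).$$
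Let $M(a)$ be the module induced from a vector $|a\rangle$ on which $\mathcal L_2=a$ and $\mathcal L_n=\Lambda_n(0)$ for $n\ge3$. The vacuum functional $\langle\cdot\rangle$ sends $|a\rangle$ to $1$ and kills $L_nM(a)$ for $n\le1$.

There is a unique $\Psi\in M(a)[[g]]$ such that
$$\mathcal L_n\Psi=\Lambda_n(g)\Psi\quad(n\ge3),\qquad\langle\Psi\rangle=1$$
(see [IILZ], or Lemma 4). The automorphism $L_n\mapsto(-1)^nL_n$ shows that $A=\langle\mathcal L_2\Psi\rangle$ is even in $g$. Write $A=\sum_{m\ge0}A_mg^{2m}$, where $A_0=a$. The **rank 5/2 block** is
$$Z=g^{A_1/30\hbar}\exp\frac1\hbar\Big(-\frac1{103680\,g^4}-\frac a{60g^2}+\sum_{m\ge2}\frac{A_m\,g^{2m-2}}{60(m-1)}\Big).\tag{1}$$
We regard it as a function $Z(a,t)$ through
$$g=4\mu^{-5},\qquad t=-\mu^8/384,\qquad \partial_t=15\mu^2g^3\partial_g .$$
Up to an elementary prefactor, this is the block of [PP] in the one-parameter form of [IILZ]. Their defining differential equation is (5) below. All series in this paper are formal.

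### 1.2 Previous results

Poghosyan and Poghossian [PP] introduced the block and observed two coincidences at low orders. Iorgov, Iwaki, Lisovyy and Zhuravlov [IILZ] formulated them as conjectures.

* **Painlevé I/CFT.** For $c=1$, the block gives the Fourier coefficients of the large-time expansion [BLMST] of the Painlevé I tau function.
* **CFT/holomorphic anomaly.** For every $c$, the block equals the partition function of the $H_0$ Argyres–Douglas theory, defined by the refined holomorphic anomaly equation and the gap condition.

The paper [IILZ] proves existence and uniqueness of $\Psi$. For $\epsilon=0$ it also proves that topological recursion solves the anomaly equation with the gap. It lists the all-order comparison with the block as open. Irregular vectors of all ranks were constructed in [N1]. The analogous tau function formulas for Painlevé V and IV were proved by degeneration in [NN]. Bilinear quantum Painlevé I equations were found in [BST1, BST2], and their series solutions were compared with the block to finite order.

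Nagoya [N2] extended the Neveu–Schwarz decomposition of [BBFLT] to irregular modules and obtained the bilinear operators of quantum Painlevé V and IV. The coefficients in his decomposition formulas are left undetermined. He expects similar bilinear equations for Painlevé II and I. To my knowledge, both conjectures above have remained open.

### 1.3 New results

Let $\epsilon_1\epsilon_2\neq0$ and $\delta=\epsilon_1-\epsilon_2\ne0$. Put
$$\epsilon=\epsilon_1+\epsilon_2,\qquad\hbar_1=2\epsilon_1\delta,\qquad\hbar_2=-2\epsilon_2\delta .$$
A superscript $(i)$ means $\hbar=\hbar_i$. Set $D^l(\phi_1,\phi_2)=\partial_y^l\,\phi_1(t+\epsilon_1y)\phi_2(t+\epsilon_2y)|_{y=0}$. For $k\in\mathbb Z$ define
$$C_k=\prod_{\substack{r,s\in\frac12+\mathbb Z_{\ge0},\ \ r+s\le|k|-1\\ r+s\equiv k-1\ (\mathrm{mod}\ 2)}}\big(-a-\operatorname{sgn}(k)(r\epsilon_1+s\epsilon_2)\big).$$

**Theorem 1 (blowup equations).** For $p\in\{0,1\}$ and $\mathfrak D\in\{D^1,\ D^3,\ D^4+\frac t8D^0\}$,
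$$\sum_{k\equiv p\ (\mathrm{mod}\ 2)}C_k\ \mathfrak D\big(Z^{(1)}(a+k\epsilon_1,t),\,Z^{(2)}(a+k\epsilon_2,t)\big)=0 .$$
After a common prefactor is removed, the sum converges $g$-adically.

These three operators are those of the quantum Painlevé I equation in [BST1, BST2].

**Theorem 2 (Painlevé I/CFT).** Let $\hbar=1$, $\epsilon=0$, $\nu\notin\mathbb Z$, and let $\mathsf G$ be the Barnes function. Then
$$\tau=\sum_{n\in\mathbb Z}\zeta^n\,e^{i\pi(\nu+n)^2/2}\,\mathsf G(1+\nu+n)\,Z(\nu+n,t)$$
satisfies, coefficientwise in $\zeta$,
$$\tau\tau''''-4\tau'\tau'''+3\tau''^2+t\tau^2=0.\tag{2}$$
This is the bilinear form of $Q''=6Q^2+t$ for $Q=-(\log\tau)''$. Conversely, suppose each $Z(\nu+n,t)$ is multiplied by a series in $1+g^2\mathbb C[[g^2]]$ and (2) still holds. Then all these series equal $1$.

To compare with the usual notation, put $s=i/(48g^2)$, so that $s^4+24t^5=0$. Here $A_1=30\nu^2+1$ (see §7.5), so the $n=0$ term of $\tau$ is proportional to
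$$\mathsf G(1+\nu)\,(48is)^{-\nu^2/2}s^{-1/60}e^{s^2/45+4i\nu s/5}\big(1+O(s^{-1})\big).$$
This is the form of the Painlevé I series in [BLMST, IILZ]. By the converse statement, that series equals the block to all orders.

For the last theorem, write $\epsilon=\eta_1+\eta_2$ and $\hbar=-\eta_1\eta_2$. Define
$$\frac{\eta_1\eta_2x^2}{4\sinh\frac{\eta_1x}2\sinh\frac{\eta_2x}2}=\sum_{n\ge0}b_nx^{2n},\qquad \Gamma=\sum_{n\ge0}b_n\,\partial_a^{2n}\Big(\frac{a^2}2\log(-a)-\frac{3a^2}4\Big).$$
Thus $b_1=-(\epsilon^2+2\hbar)/24$, and $\Gamma$ is the usual $t$-independent one-loop term. By Lemma 5 there is an expansion
$$F:=\Gamma+\hbar\log Z=\sum_{n\ge0}F_n$$
with $F_n$ a homogeneous polynomial of degree $n$ in $(\hbar,\epsilon^2)$. Put
$$u=\partial_tF_0,\quad X=\partial_t^2F_0,\quad\omega=\partial_a\partial_tF_0,\quad\sigma=\partial_a^2F_0,\quad q=e^\sigma,\quad\Delta=-8t^3-108u^2 .$$
Let $E_2,E_4,E_6$ be the Eisenstein series in $q$.

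**Theorem 3 (CFT/holomorphic anomaly).**

(a) $F_0$ is the prepotential of the curve $y^2=4x^3+2tx+2u$:
$$t=-\omega^4E_4/24,\qquad u=\omega^6E_6/432,\qquad X=-\omega^2E_2/12 .$$

(b) $F_1=\frac\hbar2\log\omega-\frac{\epsilon^2+2\hbar}{24}\log\Delta+\mathrm{const}$.

(c) For $n\ge2$, $\Delta^{2n-2}F_n$ is a polynomial in $t,u,X,\hbar,\epsilon^2$ of degree at most $3n-3$ in $X$. At fixed $\omega,E_4,E_6$,
$$\frac{\partial F_n}{\partial E_2}=-\frac1{24}\Big(\hbar\,\partial_a^2F_{n-1}+\sum_{m=1}^{n-1}\partial_aF_m\,\partial_aF_{n-m}\Big).\tag{3}$$
Moreover $F_n=-(2n-3)!\,b_n\,a^{2-2n}+O(1)$ as $a\to0$.

These are the conditions (3.12), (3.13) and (3.20) of [PP], with $F_n=-(-\hbar)^n\mathcal F_n$. Together with homogeneity they determine $F_n$, so Theorem 3 proves the second conjecture. It also shows that these overdetermined conditions are solvable for every $c$. Combined with [IILZ], it identifies the $c=1$ block with the topological recursion partition function to all orders.

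**Method.** We apply Nagoya's decomposition of a rank 2 module to rank 5/2 vectors in its completion, and we compute every component exactly. The use of the operator $H$ below, and of the fermion as a degenerate field, goes back to [BS]. Links between bilinear equations and anomaly equations were proposed in [S, BGMT]. In §7 we deduce both quasimodularity and the anomaly equation from Theorem 1.

## 2. Three facts about the block

Let $[j_m,j_n]=\frac\hbar2m\,\delta_{m+n,0}$ and $j_0=a-\epsilon$. The Virasoro algebra acts on the Fock space $\mathbb C[j_{-1},j_{-2},\dots]$ by
$$\mathcal L_n=\tfrac14\delta_{n,4}+\epsilon\,\delta_{n,2}+j_{n-2}+\mathcal L_n^\circ,\qquad \mathcal L_n^\circ=\sum_m:\!j_mj_{n-m}\!:+\,\epsilon nj_n-\tfrac{\epsilon^2}4\delta_{n,0}.\tag{4}$$
This is the Feigin–Fuchs representation with $j_2$ shifted by $\frac12$.

Set $\deg j_{-n}=n$. The *symbol* of a vector or operator is its component of top degree. For $d\ge1$ the symbol of $\mathcal L_{2-d}$ is $j_{-d}$. Hence the Fock space is isomorphic to $M(a)$.

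In the next lemma, $\mathfrak n$ is the span of the Virasoro modes, or of the Neveu–Schwarz modes, of index at least $3$. Write $o_d$ for the mode of index $d+2$. Let $\chi_0$ be a character of $\mathfrak n$, and let $\chi_1$ be a character supported on $o_3$.

**Lemma 4.** Let $\mathfrak n$ act on $\mathcal V=\mathbb C[x_d]\otimes W$, where the supercommuting variable $x_d$ has degree $d$ and the parity of $o_d$, and $W$ lies in degrees $0$ and $\frac12$. Suppose the symbol of $O_d=o_d-\chi_0(o_d)$ is a nonzero multiple of $\partial/\partial x_d$.

Then the $\chi_0$-eigenspace is $W$. Each $v_0\in W$ extends to a $(\chi_0+g\chi_1)$-eigenvector $\sum v_lg^l$ with $\deg v_l\le3l+\deg v_0$. Extensions of a basis of $W$ form a $\mathbb C[[g]]$-basis of the space of such eigenvectors.

*Proof.* The first claim follows by taking symbols.

Given $v_0,\dots,v_{l-1}$, we must solve $O_dv_l=c(o_d)$, where $c(o)=\chi_1(o)v_{l-1}$. Since $\chi_1$ is a character, $c$ satisfies the cocycle condition
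$$O_d\,c(o_{d'})\mp O_{d'}\,c(o_d)=c([o_d,o_{d'}]).$$
Consider any cocycle with $\deg c(o_d)\le m-d$ for all $d$. The bracket $[o_d,o_{d'}]$ is proportional to $o_{d+d'+2}$, so the right side has degree less than $m-d-d'$. The components of degree $m-d$ therefore define a closed polynomial one-form. By the Poincaré lemma, subtracting the coboundary of a vector of degree $m$ lowers $m$. Iterating gives $v_l$ and the degree bound.

The last claim follows by successive approximation in $g$. ∎

In particular, $\Psi=\sum\Psi_lg^l$ exists, is unique, and has $\deg\Psi_l\le3l$.

**Lemma 5.** $A_m$ is a polynomial in $a,\hbar,\epsilon^2$. It is homogeneous of degree $m+1$ when $a,\epsilon,\hbar$ have degrees $1,1,2$.

*Proof.* We show that $\langle w\Psi_l\rangle\in\mathbb C[a,\hbar,\epsilon]$ for every word $w$ in the $j_n$, $n\ne0$. Use induction on $l$ and, for fixed $l$, downward induction on the sum $N$ of the indices in $w$. For $N>3l$ we have $w\Psi_l=0$.

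We may assume $w$ is normally ordered. There are three cases.

* The empty word gives $\delta_{l,0}$.
* If $w$ begins with $j_{-n}$, $n>0$, replace this letter by $-\mathcal L^\circ_{2-n}$. This is allowed because $\langle\mathcal L_{2-n}\,\cdot\,\rangle=0$.
* Otherwise $w$ ends with $j_n$, $n>0$. Use $j_n\Psi_l=\delta_{n,3}\Psi_{l-1}-\mathcal L^\circ_{n+2}\Psi_l$.

Each replacement lowers $l$ or raises $N$ by $2$. By degree, only finitely many words contribute, and this finite set is independent of the parameters. This proves polynomiality.

The module $M(a)$ depends on $\epsilon$ only through $\epsilon^2$. Homogeneity follows from the automorphisms $L_n\mapsto x^nL_n$. ∎

Following [IILZ], put
$$\mathcal D=L_2-2gL_1+6g^2L_0-30g^3\partial_g .$$
For $n\ge3$ we have
$$(n-2)\Lambda_{n+2}-2g(n-1)\Lambda_{n+1}+6g^2n\Lambda_n=30g^3\partial_g\Lambda_n.$$
So $\mathcal D$ preserves the equations $\mathcal L_n\Psi=\Lambda_n(g)\Psi$. Applying $\langle\cdot\rangle$ gives $\hbar\mathcal D\Psi=A\Psi$. Equivalently, $I=Z\Psi$ satisfies
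$$30\hbar g^3\partial_gI=\Big(\mathcal L_2-2g\mathcal L_1+6g^2\mathcal L_0+\frac1{864g^2}\Big)I.\tag{5}$$

**Lemma 6.** As power series in $y$,
$$\langle e^{y\mathcal L_2}I\rangle=\exp\Big(-\frac y{864g^2}+\frac{\hbar y^2}{24}\Big)\,Z\Big(a,\ t+\frac{2\hbar y}{\mu^2}\Big).$$

*Proof.* Call the left side $m$. From $\langle\mathcal L_ne^{y\mathcal L_2}I\rangle=0$ for $n=0,1$ we get
$$\langle e^{y\mathcal L_2}\mathcal L_0I\rangle=2\hbar y\,\partial_ym,\qquad\langle e^{y\mathcal L_2}\mathcal L_1I\rangle=\tfrac12\hbar^2gy^2m .$$
Hence (5) gives
$$30\hbar g^3\partial_gm=(1+12\hbar g^2y)\,\partial_ym+\Big(\frac1{864g^2}-\hbar^2g^2y^2\Big)m.$$
This equation determines $m$ from $m|_{y=0}=Z$. The stated expression solves it, because $30g^3\partial_gt=2\mu^{-2}$ and $30g^3\partial_g\mu^{-2}=12g^2\mu^{-2}$. ∎

## 3. The irregular decomposition

Until the last paragraph of §5 we assume $\epsilon_1\epsilon_2=1$. Then $\hbar_i=2\epsilon_i^2-2$.

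Let $T_n,G_r$ generate the Neveu–Schwarz algebra, normalized by
$$[T_n,G_r]=(\tfrac n2-r)G_{n+r},\qquad[G_r,G_s]_+=2T_{r+s}+\tfrac{1+2\epsilon^2}2(r^2-\tfrac14)\delta_{r+s,0}.$$
Adjoin a free fermion with $[f_r,f_s]_+=\delta_{r+s,0}$ that supercommutes with $T$ and $G$. Put
$$T^f_n=\tfrac12\sum_rr:\!f_{n-r}f_r\!:,\qquad U_n=\sum_rf_{n-r}G_r,$$
$$\mathcal L_n^{(i)}=-2T_n+2(1+2\epsilon_i^2)T_n^f-2\epsilon_iU_n.\tag{6}$$
The operators $L_n^{(i)}=\mathcal L^{(i)}_n/\hbar_i$ form two commuting Virasoro algebras with central charges $1-6\epsilon^2/\hbar_i$, and $L^{(1)}+L^{(2)}=T+T^f$ [BBFLT, BS].

Let $V$ be the module induced from an even vector $|0\rangle$ on which
$$f_r=0\ \ (r>0),\qquad G_r=0\ \ (r\ge\tfrac52),\qquad-2T_2=a,\qquad-2T_n=\Lambda_n(0)\ \ (n\ge3).$$

We use the standard free-field realization. Take new oscillators with $[j_m,j_n]=-m\delta_{m+n,0}$, $[\psi_r,\psi_s]_+=-\delta_{r+s,0}$ and $j_0=a-\epsilon$. With $J_n=j_n+\frac12\delta_{n,2}$, set
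$$G_r=\sum_mJ_m\psi_{r-m}+\epsilon r\psi_r,$$
$$-2T_n=\sum_m:\!J_mJ_{n-m}\!:+\,\epsilon nJ_n+\sum_rr:\!\psi_{n-r}\psi_r\!:-\,\tfrac{\epsilon^2}4\delta_{n,0}.$$
Give an oscillator of index $-d$ degree $d$. For $d>0$, the symbols of $-2T_{2-d}$ and $2G_{2-d}$ are $j_{-d}$ and $\psi_{-d}$. So $V$ is the Fock space of $j,\psi,f$. Let $V^0$ be the subspace containing no $f$ oscillators.

Put $\chi_r^\pm=f_r\pm\psi_r$ and $N_m=-\sum_rf_{m-r}\psi_r$. Then
$$[N_m,\chi_r^\pm]=\pm\chi^\pm_{m+r},\qquad[N_m,N_n]=m\delta_{m+n,0}.$$
Call $N_0$ the *charge*. The lowest vector of charge $\pm k$, for $k\ge0$, is
$$v_{\pm k}=\chi^\pm_{-k+1/2}\cdots\chi^\pm_{-1/2}|0\rangle,\qquad \deg v_{\pm k}=k^2/2 .$$

The decomposition in the next proposition is the rank 2 case of Nagoya's theorem [N2]. We give a proof because we need the additional properties.

**Proposition 7.** We have $V=\bigoplus_{k\in\mathbb Z}V_k$ with
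$$V_k\cong M^{(1)}(a+k\epsilon_1)\otimes M^{(2)}(a+k\epsilon_2).$$
The generator $w_k$ of $V_k$ has symbol $v_k$. The projection $\pi_k$ onto $V_k$ does not raise degree, and its symbol is the projection onto charge $k$. Vectors of $V_k$ have parity $k$ and involve only charges $\le k$.

*Proof.* By (6),
$$\mathcal L^{(i)}_n=\tfrac14\delta_{n,4}+\epsilon\,\delta_{n,2}+K^{(i)}_{n-2}+(\text{terms of degree }-n),\qquad K_m^{(i)}=j_m+\epsilon_iN_m .$$
In particular, $\mathcal L_2^{(i)}$ is $a+\epsilon_iN_0$ plus an even operator that lowers degree.

Let $V_k$ be the generalized eigenspace of $\mathcal L_2^{(1)}$ with eigenvalue $a+k\epsilon_1$. Then $V=\bigoplus V_k$, and $\operatorname{gr}V_k$ is the subspace of charge $k$. Each $V_k$ is stable under both Virasoro algebras. Indeed, $\mathcal L^{(2)}_n$ commutes with $\mathcal L_2^{(1)}$, and $(\operatorname{ad}\mathcal L_2^{(1)})^l\mathcal L^{(1)}_n$ kills any given vector for large $l$.

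Let $w_k\in V_k$ have symbol $v_k$. Since $V_k$ has no vectors of smaller degree, $w_k$ has the required eigenvalues under $\mathcal L_n^{(i)}$ for $n\ge2$. By the boson–fermion correspondence, the subspace of charge $k$ is freely generated from $v_k$ by the $K^{(i)}_{-d}$, $d\geq1$. So the map $M^{(1)}\otimes M^{(2)}\to V_k$ is an isomorphism on associated graded spaces, and hence an isomorphism.

Finally, the only part of $\mathcal L_n^{(i)}$ that changes the charge comes from
$$\sum_rr\big(:\!\psi_{n-r}\psi_r\!:+(1+2\epsilon_i^2):\!f_{n-r}f_r\!:-\,2\epsilon_i\epsilon f_{n-r}\psi_r\big).$$
Its $\chi^+\chi^+$ part is proportional to $2+2\epsilon_i^2-2\epsilon_i\epsilon=0$. So the span of charges $\le k$ is invariant. The eigenvalue $a+k\epsilon_1$ does not occur in the quotient, so this span contains $V_k$. ∎

By the PBW theorem, there is a unique functional $\lambda$ on $V$ that kills the images of $f_r$ ($r<0$), $T_n$ ($n\le1$) and $G_r$ ($r\le\frac12$), and equals $1$ on both $|0\rangle$ and $2G_{3/2}|0\rangle=\psi_{-1/2}|0\rangle$. By (6), it kills the image of $\mathcal L_n^{(i)}$ for $n\le1$. Therefore
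$$\lambda|_{V_k}=\rho_k\,\langle\cdot\rangle\otimes\langle\cdot\rangle,\qquad\rho_k=\lambda(w_k),\qquad\rho_0=\rho_1=1 .$$

Lemma 4 gives vectors $\Omega_p\in V^0[[g]]$ of parity $p$, with constant terms $|0\rangle$ and $\psi_{-1/2}|0\rangle$ respectively, such that
$$-2T_n\Omega_p=\Lambda_n(g)\Omega_p\quad(n\ge3),\qquad G_r\Omega_p=0\quad(r\ge\tfrac72).\tag{7}$$
For $n\ge3$, both $T^f_n$ and $U_n$ kill $\Omega_p$. Hence $\mathcal L_n^{(i)}\Omega_p=\Lambda_n(g)\Omega_p$ for $i=1,2$. In $V_k$ these equations have a one-dimensional solution space modulo $g$. It follows that
$$\Omega_p=\sum_{k\equiv p}\kappa_k(g)\ \Psi^{(1)}(a+k\epsilon_1)\otimes\Psi^{(2)}(a+k\epsilon_2),\tag{8}$$
where $\kappa_k\in\mathbb C[[g]]$ tends to $0$ $g$-adically as $|k|\to\infty$.

## 4. The coefficients

### 4.1 The vacuum pairings

Nagoya [N2] suggested that such pairings should be computable from Hermite functions. The next proof carries this out with formal series.

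**Lemma 8.** For $k\ge1$, with $r,s$ running over positive half-odd integers,
$$\rho_{k+1}=-2\rho_{k-1}\prod_{r+s=k}(-a-r\epsilon_1-s\epsilon_2).$$

*Proof.* In the vertex superalgebra generated by $f,T,G$, the state $f=f_{-1/2}\mathbf 1$ is primary for $L^{(i)}$ of weight $h_i=(1+2\epsilon_i^2)/\hbar_i$. Note that $h_1+h_2=\frac12$ and $4\epsilon_i^2/\hbar_i=(4h_i+2)/3$. This state is degenerate:
$$(\mathcal L_{-1}^{(i)})^2f=4\epsilon_i^2\,\mathcal L^{(i)}_{-2}f.\tag{9}$$
Indeed, by (6) both sides equal $4\epsilon_i^2\big(-2T_{-2}f_{-1/2}+3(1+2\epsilon_i^2)f_{-5/2}+2\epsilon_iG_{-5/2}\big)\mathbf 1$.

*Step 1: factorization.* Fix $k'$ and put $a_i=a+k\epsilon_i$. Let
$$Y=\pi_{k'}f(z)w_k\in V_{k'}((z)),\qquad f(z)=\sum_sf_sz^{-s-1/2}.$$
Define $Y_i$ and $Y_{il}$ in the same way, using the fields of $L^{(i)}_{-1}f$ and $L_{-1}^{(i)}L_{-1}^{(l)}f$. We have
$$[L_n^{(i)},f(z)]=z^{n+1}(L_{-1}^{(i)}f)(z)+(n+1)h_iz^nf(z).$$
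The case $n=2$ gives
$$Y_i=R_iY,\qquad R_i=\frac{\mathcal L_2^{(i)}-a_i}{\hbar_iz^3}-\frac{3h_i}z .$$
Since $L^{(2)}_{-1}f$ is primary for $L^{(1)}$, we also get $Y_{12}=R_1R_2Y$. The cases $n\ge3$ give
$$\Big(\frac{\mathcal L_n^{(i)}-\Lambda_n(0)}{\hbar_i}-z^{n+1}R_i-(n+1)h_iz^n\Big)Y=0.$$

The leading coefficient of any nonzero solution of this system is a multiple of $w_{k'}$. So the solution space has dimension at most one over $\mathbb C((z))$. Each equation involves only one tensor factor. If $Y\neq0$, the tensor product of its two partial contractions with $\langle\cdot\rangle$ is therefore another nonzero solution. Hence $Y$ is a pure tensor.

Write $W=\lambda Y$, $W_i=\lambda Y_i$ and $W_{il}=\lambda Y_{il}$. We conclude that $WW_{12}=W_1W_2$.

*Step 2: Weber equations.* Suppose $W\ne0$ and put $r_i=W_i/W$. Since $\partial_z$ corresponds to $L_{-1}^{(1)}+L_{-1}^{(2)}$, Step 1 gives
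$$W'/W=r_1+r_2,\qquad r_i'+r_i^2=W_{ii}/W.$$
Now use (9) and
$$(L_{-2}f)(z)=\sum_{n\le-2}z^{-n-2}L_nf(z)+\sum_{n\ge-1}z^{-n-2}f(z)L_n.$$
Move the modes with $n\le1$ to the left, where $\lambda$ kills them. This yields
$$r_i'+r_i^2=-(4h_i+2)\Big(\frac{r_i}z+\frac{h_i}{z^2}\Big)+\frac1{\delta^2}\Big(\frac{a_i}{z^4}+\frac1{4z^6}\Big).$$

The formula for $R_i$ gives $r_i=(k'-k)\epsilon_i\hbar_i^{-1}z^{-3}+O(z^{-2})$. Comparing coefficients of $z^{-6}$ forces $k'=k\pm1$. The leading term then determines $r_i$. In the variable $x=1/z$, the function $\phi_i=z^{2h_i}\exp\int r_i\,dz$ solves
$$\delta^2\phi_i''=(x^2/4+a_i)\phi_i,$$
and $W$ is proportional to $x\phi_1\phi_2$.

For $k'=k-1$, put $m=a_1/\delta-\frac12$. In terms of rising factorials, the relevant solutions are
$$\phi_1=e^{x^2/4\delta}x^m\sum_l\frac{(-m)_{2l}}{l!}\Big(\frac\delta{2x^2}\Big)^l,$$
$$\phi_2=e^{-x^2/4\delta}x^{k-1-m}\sum_l\frac{(m-k+1)_{2l}}{l!}\Big(\frac{-\delta}{2x^2}\Big)^l.$$

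*Step 3: the recursion.* Taking symbols in Proposition 7 gives
$$\pi_{k-1}f(z)w_k=z^{-k}(w_{k-1}+O(z)),\qquad\pi_{k+1}f(z)w_k=\tfrac12z^k(w_{k+1}+O(z)).$$
So for $k'=k-1$ we have $W=\rho_{k-1}x\phi_1\phi_2$. This also holds if $\rho_{k-1}=0$, since $\lambda$ then vanishes on $V_{k-1}$.

The coefficient of $z^k$ in $\lambda(f(z)w_k)$ is $\lambda(f_{-k-1/2}w_k)=0$. Therefore
$$0=\frac{\rho_{k+1}}2+\rho_{k-1}\Big(\frac\delta2\Big)^k\sum_{l=0}^k\frac{(-1)^{k-l}(-m)_{2l}(m-k+1)_{2k-2l}}{l!\,(k-l)!}.$$
We have $(-m)_{2l}(m-k+1)_{2k-2l}=(m-k+1)_k\,(m-2l+1)_k$. So the sum is $1/k!$ times the $k$-th finite difference of a polynomial of degree $k$ in $l$, and it equals $(-2)^k(m-k+1)_k$. Finally,
$$\delta^k(m-k+1)_k=\prod_{r+s=k}(a+r\epsilon_1+s\epsilon_2).\qquad∎$$

### 4.2 The components of the rank 5/2 vector

**Lemma 9.** For $k=2n+p\ge0$,
$$\kappa_k=2^{-p}(-\tfrac12)^n\,g^{\lfloor k^2/2\rfloor}\,(1+O(g)).$$

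*Proof. Step 1: a degree bound.* Write $\xi(x)=\sqrt{1+4gx}=\sum_l\xi_lg^lx^l$. Let
$$\mathcal S=\exp\Big(-\sum_{m\ge3}\frac{\xi_{m-2}\,g^{m-2}}{2m}\,j_{-m}\Big),\qquad\widetilde\Omega=\mathcal S^{-1}\Omega_p=\sum_l\widetilde\Omega_lg^l .$$
Conjugation by $\mathcal S$ turns the scalar part of $\sum_{m>0}J_mx^m$ into $x^2\xi(x)/2$, whose square is $\sum\Lambda_m(g)x^m$. Thus, for $m\ge3$ and $r\ge\frac72$,
$$\mathcal S^{-1}(-2T_m-\Lambda_m(g))\mathcal S=\sum_l\xi_lg^lj_{m-2-l}+\tfrac{\epsilon m}2\xi_{m-2}g^{m-2}+\cdots,$$
$$\mathcal S^{-1}(2G_r)\mathcal S=\sum_l\xi_lg^l\psi_{r-2-l}+\cdots.$$
The omitted terms are independent of $g$ and have degrees $-m$ and $-r$ respectively.

So in the operator of index $d+2$, the coefficient of $g^l$ has degree at most $l-d$. By induction, $\deg\widetilde\Omega_l\le l+p/2$. Indeed, a symbol of larger degree would be killed by all $j_m$ with $m\ge1$ and all $\psi_s$ with $s\ge\frac32$, which is impossible.

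Take the part of $\widetilde\Omega_l$ that has degree exactly $l+p/2$ and contains no bosons. Let $\varphi_p$ be the generating series of these parts. Then
$$\sum_l\xi_lg^l\psi_{s-l}\,\varphi_p=0\qquad(s\ge\tfrac32).\tag{10}$$
These equations and homogeneity determine $\varphi_p$ from its constant term.

*Step 2: the solution of (10).* Write $\xi=\xi(x)$ and $\xi'=\xi(x')$. Define coefficients for $r,s>0$ by
$$\beta(x,x')=\sum\beta_{rs}x^{r-\frac12}x'^{\,s-\frac12}=\frac{2g(\xi-\xi')}{\xi\xi'(\xi+\xi')},\qquad\sum\gamma_rx^{r-\frac12}=\frac1\xi .$$
We claim that
$$\varphi_0=\exp\Big(\sum_{r<s}\beta_{rs}\psi_{-s}\psi_{-r}\Big)|0\rangle,\qquad\varphi_1=\sum_r\gamma_r\psi_{-r}\varphi_0 .$$

Apply $\xi'\sum_s\psi_sx'^{\,s-1/2}$ to the proposed $\varphi_0$, and encode $\psi_{-r}\varphi_0$ by $x^{r-1/2}$. Expanding in $x/x'$, the result is
$$\xi'\Big(\frac1{x'-x}-\beta(x,x')\Big)=\frac\xi{x'-x}+\frac{2g}\xi .$$
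This has no positive powers of $x'$, which is (10) for $\varphi_0$. Its constant term in $x'$ shows that $\sum_l\xi_lg^l\psi_{1/2-l}\varphi_0=2g\varphi_1$. This last operator anticommutes with those in (10), because $\xi^2$ is linear in $x$. So $\varphi_1$ also satisfies (10), and the claim follows.

By Wick's theorem, the coefficients of $\psi_{-r_k}\cdots\psi_{-r_1}|0\rangle$ in $\varphi_p$ are Pfaffians of $\beta$, bordered by $\gamma$ when $k$ is odd. By Schur's Pfaffian identity, their antisymmetric generating function is
$$(2g)^n\prod_{i=1}^k\frac1{\xi(x_i)}\prod_{i<l}\frac{\xi(x_i)-\xi(x_l)}{\xi(x_i)+\xi(x_l)}.$$
Its lowest term is $(2g)^n\prod_{i<l}g(x_i-x_l)$. So the coefficient of $\psi_{-k+1/2}\cdots\psi_{-1/2}|0\rangle$ in $\varphi_p$ is $(-2)^ng^{\lfloor k^2/2\rfloor}$.

Let $[v_k]$ denote the coefficient of $v_k$ in the monomial basis in $j,\chi^\pm$. The operator $\mathcal S$ does not change boson-free components, and $\psi=(\chi^+-\chi^-)/2$. Hence
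$$[v_k]\,\Omega_p=2^{-k}(-2)^ng^{\lfloor k^2/2\rfloor}(1+O(g)).\tag{11}$$

*Step 3: triangularity.* By (8) and Proposition 7,
$$[v_k]\,\Omega_p=\kappa_k(1+O(g))+\sum_{k'>k}\kappa_{k'}\,O(1).$$
Fix $k_0\ge0$ of parity $p$. Among the $k\ge k_0$ of that parity, choose the largest one at which $\operatorname{ord}_g\kappa_k$ is minimal. For this $k$, formula (11) gives $\operatorname{ord}_g\kappa_k=\lfloor k^2/2\rfloor$. Hence $\operatorname{ord}_g\kappa_{k_0}\ge\lfloor k_0^2/2\rfloor$ for every $k_0$.

So the terms with $k'>k$ never affect the leading coefficient, and (11) proves the lemma. ∎

Lemmas 8 and 9 give, for $k\ge0$,
$$\operatorname{ord}_g\kappa_k=\lfloor k^2/2\rfloor,\qquad\lambda(\pi_k\Omega_p)=\rho_k\kappa_k=2^{-p}C_k\,g^{\lfloor k^2/2\rfloor}(1+O(g)).\tag{12}$$
The substitution $(\epsilon_1,\epsilon_2,f)\mapsto(-\epsilon_1,-\epsilon_2,-f)$ preserves the induced module $V$, the operators (6), the functional $\lambda$, and the conditions defining $\Omega_p$. It exchanges $V_k$ and $V_{-k}$. So (12) holds for all $k\in\mathbb Z$.

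## 5. Proof of Theorem 1

Put $P_k=Z^{(1)}(a+k\epsilon_1,t)\,Z^{(2)}(a+k\epsilon_2,t)$. Since $\epsilon_1/\hbar_1+\epsilon_2/\hbar_2=0$, the ratio $P_k/P_p$ is a power of $g$ times a series $1+O(g^2)$.

Form the operator $\mathcal D$ from $L=T+T^f=L^{(1)}+L^{(2)}$. It preserves $V^0[[g]]$, parity, and the equations (7). By Lemma 4, $\mathcal D\Omega_p$ is a scalar series times $\Omega_p$. Insert (8) and use $\hbar\mathcal D\Psi=A\Psi$ in each tensor factor. We find that $\partial_g\log(\kappa_k/P_k)$ is the same for all $k\equiv p$.

So $\kappa_k/\kappa_p$ is a constant multiple of $P_k/P_p$. By (12),
$$P_k/P_p=g^{\lfloor k^2/2\rfloor}(1+O(g^2)),\qquad\rho_k\kappa_k=\kappa_p\,C_k\,P_k/P_p.\tag{13}$$

Let
$$H=\frac{\mathcal L_2^{(1)}-\mathcal L_2^{(2)}}{2\delta}=2\epsilon T_2^f-U_2.$$
Lemma 6 and the identity $\hbar_1+\hbar_2=2\delta^2$ give
$$e^{-y^2/48}\lambda(e^{yH}\Omega_p)=\frac{\kappa_p}{P_p}\sum_{k\equiv p}C_k\prod_{i=1,2}Z^{(i)}\Big(a+k\epsilon_i,\ t+\frac{2\epsilon_iy}{\mu^2}\Big).\tag{14}$$

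We now compute the left side to fourth order in $y$. Write $\Omega=\Omega_p$. The vector $G_{5/2}\Omega$ also satisfies (7), and $G_{5/2}^2\Omega=-\frac g2\Omega$. Therefore
$$H\Omega=-f_{-1/2}G_{5/2}\Omega,\qquad H^2\Omega=-G_{3/2}G_{5/2}\Omega,$$
$$H^3\Omega=f_{-1/2}\big(-\tfrac14G_{5/2}+\tfrac g2G_{3/2}\big)\Omega-g\,f_{-3/2}G_{5/2}\Omega.$$

Put $m_l=\lambda(H^l\Omega)$. Then $m_1=m_3=0$. For $w\in V^0$ and $s=\frac12,\frac32$ we have $\lambda(Hf_{-s}w)=\lambda(G_{2-s}w)$. Also $G_{3/2}^2\Omega=T_3\Omega=0$, and $\lambda$ kills the image of $G_{1/2}$. Hence $m_4=m_2/4$.

So the first and third derivatives of the left side of (14) vanish at $y=0$. The fourth derivative is
$$m_4-\tfrac14m_2+\tfrac1{192}m_0=\tfrac1{192}m_0 .$$
On the right side, the $l$-th derivative produces $(2/\mu^2)^lD^l$. Since $(\mu^2/2)^4/192=-t/8$, this proves the three equations when $\epsilon_1\epsilon_2=1$.

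For the general case, give $a$ and $\epsilon_i$ degree $1$, and $g^2$ degree $-1$. The polynomial $C_k$ has degree $\frac12\lfloor k^2/2\rfloor$. By Lemma 5 and (13), each equation divided by $P_p$ is homogeneous. Rescaling therefore removes the assumption $\epsilon_1\epsilon_2=1$. ∎

## 6. Proof of Theorem 2

Take $\epsilon_1=-\epsilon_2=\frac12$, so that $\hbar_1=\hbar_2=1$. Then (2) is the equation $(D^4+\frac t8D^0)(\tau,\tau)=0$.

Put $\mathcal C(\nu)=e^{i\pi\nu^2/2}\mathsf G(1+\nu)$. The functional equation of $\mathsf G$ gives, for $k\ge1$,
$$\frac{\mathcal C(a+\frac{k+1}2)\,\mathcal C(a-\frac{k+1}2)}{\mathcal C(a+\frac{k-1}2)\,\mathcal C(a-\frac{k-1}2)}=(-1)^k\Big(a-\frac{k-1}2\Big)_k=\frac{C_{k+1}}{C_{k-1}}.$$
So the coefficient of $\zeta^N$ in (2) is a nonzero multiple of the fourth-order sum in Theorem 1, with $a=\nu+N/2$ and $p\equiv N$. This proves (2).

For the converse, write
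$$Z(a+\tfrac k2,\,t+y\mu^{-2})\,Z(a-\tfrac k2,\,t-y\mu^{-2})=P_k\exp\sum_{l\ge1}s_l\,y^l/l!.$$
The equations become
$$\sum_{k\equiv p}C_k\frac{P_k}{P_p}\Big(s_1^4+6s_1^2s_2+3s_2^2+4s_1s_3+s_4-\frac1{192}\Big)=0.$$
Put $A_m^\pm=A_m(a+\frac k2)\pm A_m(a-\frac k2)$. Formula (1) gives
$$s_1=\frac k2+\frac12\sum_{m\ge1}A_m^-g^{2m},\qquad s_2=-\frac1{24}+3\sum_{m\ge0}(5m-1)A_m^+g^{2m+2}.$$
Also $s_3,s_4=O(g^2)$, and $A_m$ enters $s_l$ at order $g^{2(m+l-1)}$.

A second solution has the form (1), with $A_m$ replaced by $A_m+\phi_m$ for $m\ge2$. Here the $\phi_m$ are functions on $\nu+\mathbb Z$. Suppose $m$ is minimal with $\phi_m\ne0$, and subtract the two sets of equations.

1. The odd equation at order $g^{2m}$ gives $\phi_m(a+\frac12)=\phi_m(a-\frac12)$. So $\phi_m$ is constant, and it drops out of every $s_1$ and every $P_k/P_p$.
2. The odd equation at order $g^{2m+2}$ shows that the first difference of $\phi_{m+1}$ is a fixed multiple of $\phi_m$. So the second difference of $\phi_{m+1}$ vanishes.
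3. In the even equation at order $g^{2m+2}$, the terms with $k\ne0$ contribute only through that second difference. The term $k=0$ gives $-\frac32(5m-1)\phi_m=0$.

This contradicts $\phi_m\neq0$. ∎

## 7. Proof of Theorem 3

In this section, subscripts $a,t$ denote derivatives and a prime denotes $q\,d/dq$. *Weight* means eigenvalue of $4t\partial_t+5a\partial_a$.

By Lemma 5, $A_1$ is a multiple of $a^2$ plus a linear form in $\hbar,\epsilon^2$. The exponent in (13) shows that the multiple is $30$. Hence $F_n$ has weight $10-10n$ for $n\neq1$, while $F_{1,a}$ and $F_{1,t}$ have weights $-5$ and $-4$. Also
$$q=-ag^2(1+O(ag^2)),\qquad\omega=\tfrac12\mu^2(1+O(ag^2)).$$

### 7.1 Expansion in $\epsilon_1,\epsilon_2$

Put $\nabla=k\partial_a+y\partial_t$. For a function $\varphi(a,t;\hbar,\epsilon)$ define
$$S[\varphi]=\sum_{i=1,2}\frac{\varphi^{(i)}(a+k\epsilon_i,t+y\epsilon_i)-\varphi^{(i)}(a,t)}{\hbar_i}=\sum_{l\ge1}\frac{\nabla^l}{l!}\,\frac{\epsilon_1^{l-1}\varphi^{(1)}-\epsilon_2^{l-1}\varphi^{(2)}}{2\delta}.$$
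This depends only on the derivatives of $\varphi$. The numerators are antisymmetric in $\epsilon_1,\epsilon_2$, so they are divisible by $\delta$.

Suppose $\varphi$ is homogeneous of degree $n\ge1$ in $(\hbar,\epsilon^2)$. Then
$$S[\varphi]=\tfrac12\nabla\varphi^-+\tfrac14\nabla^2\varphi^++(\text{degree}>2n\text{ in }\epsilon_1,\epsilon_2),\tag{15}$$
where
$$\varphi^-=\frac{\varphi^{(1)}-\varphi^{(2)}}\delta,\qquad\varphi^+=\frac{\epsilon_1\varphi^{(1)}-\epsilon_2\varphi^{(2)}}\delta$$
have degrees $2n-1$ and $2n$. They determine $\varphi$ linearly, because $\varphi^{(1)}=\varphi^+-\epsilon_2\varphi^-$ and $\hbar_1,\epsilon^2$ are algebraically independent.

The series $\Gamma^{(1)}$ and $\Gamma^{(2)}$ have $(\eta_1,\eta_2)=(2\epsilon_1,-\delta)$ and $(2\epsilon_2,\delta)$. So for $k\ge0$,
$$S[\Gamma]_{k+1}-S[\Gamma]_{k-1}=\frac{e^{k\epsilon_1\partial_a}-e^{k\epsilon_2\partial_a}}{2\sinh(\delta\partial_a/2)}\log(-a)=\sum_{r+s=k}\log(-a-r\epsilon_1-s\epsilon_2).$$
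Using also $\epsilon_i\mapsto-\epsilon_i$, we get $\exp(S[\Gamma]_k-S[\Gamma]_p)=C_k$ for all $k\equiv p$.

Let $\Theta$ set $y=0$ and form the pair of sums over even $k$ and over odd $k$. Theorem 1 now gives
$$\Theta\,\partial_ye^{S[F]}=0,\qquad\Theta\big(\partial_y^4+\tfrac t8\big)e^{S[F]}=0.\tag{16}$$
The part of $e^{S[F]}$ of degree zero in $\epsilon_1,\epsilon_2$ is
$$\mathcal G=\exp\tfrac14(\sigma k^2+2\omega ky+Xy^2).$$
Each higher part is $\mathcal G$ times a polynomial in $k,y$. So in each degree the sums in (16) converge $q$-adically.

### 7.2 Genus zero

Put $\theta_{2m}=\Theta(k^{2m}q^{k^2/4})$, so that $\theta_{2m+2}=4\theta_{2m}'$. Their leading terms show that the two vectors $\theta_0,\theta_2$ have nonzero determinant. The components of $\theta_0$ are Jacobi theta constants. They satisfy the classical weight $\frac12$ Kaneko–Zagier equation [KK], which in this notation reads
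$$\theta_4=E_2\theta_2-\tfrac1{12}(E_2^2-E_4)\theta_0.\tag{17}$$
Hence, identically in four independent variables $\sigma,\omega,X,t$,
$$\Theta\big(\partial_y^4+\tfrac t8\big)\mathcal G=\frac34\Big(X+\frac{\omega^2E_2}{12}\Big)\Big(\omega^2\theta_2+\Big(X-\frac{\omega^2E_2}{12}\Big)\theta_0\Big)+\frac18\Big(t+\frac{\omega^4E_4}{24}\Big)\theta_0.\tag{18}$$
By (16), this gives the formulas for $X$ and $t$ in (a).

Since $\sigma$ has weight $0$, we have $4t\omega_a+5a\sigma_a=0$. Combining this with $\partial_a(\omega^4E_4)=0$ gives
$$5a=-\omega^5E_4'/24.\tag{19}$$
Put $a_D=F_{0,a}$. Homogeneity also gives
$$6u=4tX+5a\omega,\qquad5a_D=4t\omega+5a\sigma.\tag{20}$$
Ramanujan's identity $E_4'=(E_2E_4-E_6)/3$ now yields $u=\omega^6E_6/432$. This proves (a), and $\Delta=\omega^{12}(E_4^3-E_6^2)/1728$.

The relation $u_a=\omega$ and Ramanujan's identities determine $\sigma_a$. Homogeneity of $\sigma,\omega,X$ then determines the other third derivatives of $F_0$:
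$$\sigma_a=\frac{12t\omega^3}\Delta,\qquad\omega_a=\frac{\omega^2(12tX-18u)}\Delta,\qquad X_a=\frac{\omega(12tX^2-36uX-2t^2)}\Delta,$$
$$X_t=\frac{12tX^3-54uX^2-6t^2X+3tu}\Delta.\tag{21}$$

Let $R=\mathbb C[t,u,X,\Delta^{-1}]$. By (20) and (21),
$$a\in\omega^{-1}R,\qquad\partial_t(\omega^mR)\subset\omega^mR,\qquad\partial_a(\omega^mR)\subset\omega^{m+1}R .$$
Repeated differentiation of (17) shows that
$$\omega^{2m}\theta_{2m}\in R\,\theta_0+R\,\omega^2\theta_2.\tag{22}$$
Below, membership in $R$ is understood coefficientwise in the parameters $\epsilon_1,\epsilon_2$ or $\hbar,\epsilon^2$.

### 7.3 Quasimodularity

**Lemma 10.** Let $\mathcal I$ be $R$ or $0$. Suppose $\varphi_a$ and $\varphi_t$ have weights $5-10n$ and $6-10n$, with $n\in\mathbb Z$. Suppose that at least one of
$$\Theta\,\partial_y(\mathcal G\nabla\varphi),\qquad\Theta\big(\partial_y^4+\tfrac t8\big)(\mathcal G\nabla^2\varphi)$$
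lies in $\mathcal I\theta_0+\mathcal I\omega^2\theta_2$. Then $\varphi_t\in\mathcal I$ and $\varphi_a\in\omega\mathcal I$.

*Proof.* The first expression equals $\varphi_t\theta_0+\frac12\omega\varphi_a\theta_2$, which settles that case.

The second expression is four times the variation of (18) when $(\sigma,\omega,X)$ moves in the direction $(\varphi_{aa},\varphi_{at},\varphi_{tt})$ at fixed $t$. So the variations of $X+\omega^2E_2/12$ and of $\omega^4E_4/24$ both lie in $\mathcal I$. By (19), the latter variation is
$$-\frac{4t\varphi_{at}+5a\varphi_{aa}}\omega=\frac{(10n-5)\varphi_a}\omega .$$
Thus $\varphi_a\in\omega\mathcal I$. It follows that $\varphi_{aa}\in\omega^2\mathcal I$ and $\varphi_{at}\in\omega\mathcal I$. The former variation then gives $\varphi_{tt}\in\mathcal I$. Finally,
$$(6-10n)\varphi_t=4t\varphi_{tt}+5a\varphi_{at}\in\mathcal I.\qquad∎$$

We claim that $F_{n,t}\in R$ and $F_{n,a}\in\omega R$ for all $n\ge1$. Assume this for smaller positive $n$. Then every term of positive degree in $S[F_0+\dots+F_{n-1}]$ lies in $R[\omega k,y]$.

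Take degree $2n-1$ in the first equation of (16). By (15) and (22), Lemma 10 applies to $F_n^-$ with $\mathcal I=R$. So $\nabla F_n^-\in R[\omega k,y]$. Next take degree $2n$ in the second equation. Lemma 10 now applies to $F_n^+$. This proves the claim.

For $n\ge2$ it follows that
$$F_n=\frac{4tF_{n,t}+5aF_{n,a}}{10-10n}\in R .$$

### 7.4 The anomaly equation

We show that the failure of the anomaly equation solves the linearization of (16). Lemma 10 then forces it to vanish.

*Step 1: a derivation commuting with $\partial_a$ and $\partial_t$.* The series $E_2,E_4,E_6$ are algebraically independent. The element $\sigma=\log q$ is transcendental over $\mathbb C((q))$, and $\omega$ has nonzero weight. So $t,u,X,\omega,\sigma$ are algebraically independent. The field $\mathcal K$ that they generate contains $a$ and $a_D$, and is stable under $\partial_a$ and $\partial_t$.

In these five coordinates, define
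$$\mathfrak d=\omega^2\frac\partial{\partial X}+\sigma\omega\frac\partial{\partial\omega}+\sigma^2\frac\partial{\partial\sigma},\qquad\hat{\mathfrak d}=\mathfrak d+a_D\partial_a .$$
From (20) and (21),
$$\mathfrak da=-a_D,\qquad\mathfrak da_D=0,\qquad\mathfrak d\sigma_a=3\sigma\sigma_a.$$
It follows that $[\hat{\mathfrak d},\partial_a]$ kills $t,u,a,a_D,\sigma$. These generate $\mathcal K$, so $[\hat{\mathfrak d},\partial_a]=0$. Also, $\hat{\mathfrak d}$ preserves weight and kills $a$ and $t$. So $[\hat{\mathfrak d},\partial_t]=0$.

*Step 2: the kernel of $\Theta$.* Let $\mathcal N$ be the kernel of $\Theta$ on $\mathcal K[k]\,e^{\sigma k^2/4}$. It is stable under $\partial_a$. It contains all elements odd in $k$, and it contains
$$P=\big(\partial_y^4+\tfrac t8\big)\mathcal G\big|_{y=0}.$$
The element $\partial_a^mP$ has degree exactly $4+2m$ in $k$, and $\theta_0,\theta_2$ are independent. So $\mathcal N$ is spanned over $\mathcal K$ by the odd elements and the $\partial_a^mP$.

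Let $\mathfrak d$ act on exponentials by the chain rule. Direct differentiation gives $(\mathfrak d-\partial_k^2)\mathcal G=-\frac\sigma2\mathcal G$. Hence
$$(\hat{\mathfrak d}-\partial_k^2)P=\big(a_D\partial_a-\tfrac\sigma2\big)P\in\mathcal N .$$
The operator $\hat{\mathfrak d}-\partial_k^2$ commutes with $\partial_a$, preserves parity in $k$, and obeys the Leibniz rule over $\mathcal K$. So it preserves $\mathcal N$.

*Step 3: the defect.* Put
$$B=\tfrac12(F_a^2+\hbar F_{aa}),\qquad\alpha=\hat{\mathfrak d}F-B=\sum_n\alpha_n .$$
For $n=1$ only the derivatives of $\alpha_1$ are needed. They are defined by letting $\hat{\mathfrak d}$ act on the derivatives of $F_1$, which lie in $\mathcal K$. The derivatives of $\alpha_0$ vanish, since $\hat{\mathfrak d}a_D=a_D\sigma$ and $\hat{\mathfrak d}u=a_D\omega$.

On a product $\phi_1(a+k\epsilon_1)\phi_2(a+k\epsilon_2)$, let $\partial_i$ differentiate the $i$-th factor. Then
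$$\partial_k^2-\epsilon_1\epsilon_2\,\partial_a^2=\tfrac{\hbar_1}2\partial_1^2+\tfrac{\hbar_2}2\partial_2^2 .$$
Set $\Phi=\sum_iF_a^{(i)}/\hbar_i$. Applying this identity to the shifted factors $e^{F^{(i)}/\hbar_i}$ gives
$$\Big(\hat{\mathfrak d}-\partial_k^2+\epsilon_1\epsilon_2(\partial_a+\Phi)^2+\sum_i\frac{B^{(i)}}{\hbar_i}\Big)e^{S[F]}=S[\alpha]\,e^{S[F]}.$$
We work coefficientwise in $\epsilon_1,\epsilon_2$, after clearing the denominators $\hbar_i$. The operator on the left preserves $\mathcal N$ and commutes with $\partial_y$ and with multiplication by $t$. So (16) remains true when $e^{S[F]}$ is replaced by $S[\alpha]e^{S[F]}$.

Suppose $n\ge1$ is minimal such that $\alpha_n$ has a nonzero derivative. Take degree $2n-1$ in the first equation, and then degree $2n$ in the second. Lemma 10 with $\mathcal I=0$ shows that $\alpha_n^-$ and $\alpha_n^+$ have zero derivatives. This is a contradiction.

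So every $\alpha_n$ has zero derivatives. For $n\ge2$ its weight is nonzero, so $\alpha_n=0$. The terms $a_DF_{n,a}$ cancel, leaving
$$\omega^2\frac{\partial F_n}{\partial X}=\frac12\Big(\hbar F_{n-1,aa}+\sum_{m=1}^{n-1}F_{m,a}F_{n-m,a}\Big).\tag{23}$$
Since $X=-\omega^2E_2/12$, this is (3).

### 7.5 Genus one, the gap, and denominators

The equation $\partial_a\alpha_1=0$ reads $\partial_X(F_{1,a}/\omega)=6\hbar t/\Delta$. By (21), the element
$$\omega^{-1}\partial_a\big(F_1-\tfrac\hbar2\log\omega\big)$$
therefore lies in $\mathbb C[t,u,\Delta^{-1}]$. It has weight $-6$ and at most a simple pole at $q=0$. Modular forms of weight $6$ are multiples of $E_6$. So this element is a multiple of $u/\Delta$, that is, of $\omega^{-1}\partial_a\log\Delta$. The residue at $a=0$ shows that the latter multiple is $b_1$.

Thus $F_1-\frac\hbar2\log\omega-b_1\log\Delta$ depends only on $t$. Its derivative is a multiple of $1/t$ that lies in $R$, so it is zero. This proves (b). Comparing coefficients of $\log g$ gives
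$$A_1=30a^2+\hbar+\tfrac72\epsilon^2,$$
in agreement with [PP, (2.14)–(2.15)].

The gap condition in (c) follows from Lemma 5, because all negative powers of $a$ in $F$ come from $\Gamma$.

By (21), each derivative $\partial_a$ raises the power of $\Delta^{-1}$ and the degree in $X$ by at most one. By induction, the right side of (23) lies in $\omega^2\Delta^{2-2n}\mathbb C[t,u,X]$ and has degree at most $3n-4$ in $X$. So the $X$-dependent part of $F_n$ has the form stated in (c).

The remaining part is a homogeneous element of $\mathbb C[t,u,\Delta^{-1}]$ with a pole of order at most $2n-2$ at $q=0$. It therefore lies in $\Delta^{2-2n}\mathbb C[t,u]$. This proves (c). ∎

Finally, two solutions of (c) of weight $10-10n$, with the same lower $F_m$, differ by $\omega^{10-10n}$ times a holomorphic modular form of negative weight. They are therefore equal, which is the uniqueness asserted in §1.3.

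**A check.** Expanding (19) and part (b) to the next order gives
$$A_2=-2820a^3-(510\hbar+1155\epsilon^2)a.$$
At $c=1$, the first correction to the block is therefore $-i\nu(94\nu^2+17)/(96s)$. This is the first coefficient of the Painlevé I expansion in [BLMST].

## References

* [BBFLT] A. Belavin, M. Bershtein, B. Feigin, A. Litvinov, G. Tarnopolsky, *Instanton moduli spaces and bases in coset conformal field theory*, Comm. Math. Phys. 319 (2013).
* [BGMT] G. Bonelli, P. Gavrylenko, I. Majtara, A. Tanzini, *Surface observables in gauge theories, modular Painlevé tau functions and non-perturbative topological strings*, preprint (2024).
* [BLMST] G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa, A. Tanzini, *On Painlevé/gauge theory correspondence*, Lett. Math. Phys. 107 (2017).
* [BS] M. Bershtein, A. Shchechkin, *Bilinear equations on Painlevé τ functions from CFT*, Comm. Math. Phys. 339 (2015).
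* [BST1] G. Bonelli, A. Shchechkin, A. Tanzini, *Refined Painlevé/gauge theory correspondence and quantum tau functions*, arXiv:2502.01499.
* [BST2] G. Bonelli, A. Shchechkin, A. Tanzini, *Bilinear tau forms of quantum Painlevé equations and $\mathbb C^2/\mathbb Z_2$ blowup relations in SUSY gauge theories*, arXiv:2512.25051.
* [IILZ] N. Iorgov, K. Iwaki, O. Lisovyy, Yu. Zhuravlov, *Many-faced Painlevé I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches*, arXiv:2505.16803.
* [KK] M. Kaneko, M. Koike, *On modular forms arising from a differential equation of hypergeometric type*, Ramanujan J. 7 (2003).
* [N1] H. Nagoya, *Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra*, arXiv:2605.28002.
* [N2] H. Nagoya, *Neveu–Schwarz irregular vertex operators, decomposition theorems, and bilinear operators*, arXiv:2608.12727.
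* [NN] H. Nagoya, H. Nakagawa, *Degeneration limits of Virasoro vertex operators and Painlevé tau functions*, arXiv:2601.11111.
* [PP] H. Poghosyan, R. Poghossian, *A note on rank 5/2 Liouville irregular block, Painlevé I and the $\mathcal H_0$ Argyres–Douglas theory*, arXiv:2308.09623.
* [S] K. Sun, *Blowup equations and holomorphic anomaly equations*, arXiv:2112.14753.
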